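\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Bq}{\mathcal B_{q,\lambda}(\hat{\mathfrak g})}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bE}{\mathbf E}
\newcommand{\bR}{\bar R}
\newcommand{\el}{\mathrm{ell}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\title{\bf Bethe ansatz for the elliptic quantum\\ algebras $\Bq$ of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish the Bethe ansatz for the transfer matrices of the face-type elliptic quantum algebra $\Bq$, for every simple Lie algebra $\fg$. To each admissible solution of the elliptic Bethe equations we attach a joint eigenfunction, by a finite formula which is the same in all types. It is nonzero when the twist is large, and its eigenvalues are $q$-characters evaluated on ratios of theta functions. Conversely, for all values of the elliptic nome outside a discrete set, every joint eigenvalue has this form, and its roots obey the Bethe equations whenever they are admissible. This is the elliptic counterpart of the Frenkel--Reshetikhin conjecture on spectra.
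\end{abstract}

\section{Introduction}

Elliptic solutions of the dynamical Yang--Baxter equation occur as Boltzmann weights of face models, as connection matrices of $q$-KZ equations, and as building blocks of Ruijsenaars operators. They exist for every simple Lie algebra $\fg$, because the elliptic quantum algebra $\Bq$ is a twist of $U_q(\hat\fg)$ \cite{JKOS}. Dynamical traces of its Lax matrices form commuting families \cite{Fe}, and the basic problem is to diagonalize them.

Avan, Frappat and Ragoucy \cite{AFR} studied such traces for $gl_2$ at the critical level. They showed that the traces are ``dynamically central'' and generate an abelian subalgebra, and they asked what happens in higher rank and in other types. In the non-dynamical theory, the center at the critical level is a tool for a spectral problem: it acts on intertwiners by Gaudin Hamiltonians or by transfer matrices of level zero \cite{FFR,DE}. Here we address this spectral problem directly, in the elliptic case and for all $\fg$.

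For two modules $V$ and $W$, the transfer matrix is the difference operator
\[
(T_V(z)\Psi)(\lambda)=\sum_{\nu}\tr_{V[\nu]}R_{V,W}(z,\lambda)\;\Psi(\lambda+\nu)
\]
on functions with values in the zero weight space $W[0]$. The analytic Bethe ansatz \cite{Re,BR,KS}, in the form given to it in \cite[\S6]{FR}, predicts the joint eigenvalues. Up to explicit factors, they should arise from the $q$-character of $V$ by the substitution
\begin{equation}\label{eq:intro}
Y_{i,a}\longmapsto Z^{\omega_i}\,\frac{Q_i(q_i^{-1}az)}{Q_i(q_iaz)},
\end{equation}
where the $Q_i$ are theta functions whose zeros solve the Bethe equations.

In the trigonometric case the $Q_i$ are polynomials, and the form of the eigenvalues was proved for all $\fg$ by Frenkel and Hernandez \cite{FH}; see also \cite{FJMM}. Eigenvectors of rational or trigonometric models have been constructed in classical types, see \cite{MTV,GR,LPR} and references therein, and from quiver varieties \cite{AO}. For elliptic quantum algebras, Bethe eigenfunctions are known for $sl_2$ \cite{FV}, for $sl_N$ \cite{HSY}, and for two further models of rank one \cite{MN}. Baxter relations for formal $Q$-operators are known for $sl_2$ and $sl_N$ \cite{FZ,Zh}. These elliptic results start from explicit $R$-matrices. To our knowledge, neither direction of the prediction has been proved for general $\fg$.

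We treat both directions. Theorem \ref{thm:A} constructs an eigenfunction from each admissible solution of the Bethe equations, and Theorem \ref{thm:B} shows that it is nonzero when the twist $Z$ is large. Theorem \ref{thm:C} shows that every meromorphic joint eigenfunction has eigenvalues of the form \eqref{eq:intro}. The nome is a complex number throughout, not a formal variable.

The method uses no nesting. For each Bethe root we add to the chain one site, which carries a non-split extension of a highest weight module by the trivial module. The predicted eigenvalue is then a vacuum eigenvalue of the longer chain. Carrying the new sites once around the chain turns this vacuum into an eigenfunction of the original model. The idea of placing modules at the Bethe roots is due to Feigin, Frenkel and Reshetikhin \cite{FFR}, who used Wakimoto modules of critical level for the Gaudin model. Our extensions are close to the asymptotic modules of \cite{HJ,FZ} at highest weight zero.

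Section 2 sets up the algebra, its $R$-matrices and its transfer matrices. Section 3 contains the theorems and their proofs. Section 4 lists what remains open.

\section{The dynamical elliptic quantum algebra $\Bq$}

\subsection{Definition and modules}

Let $\fg$ have rank $r$, Cartan subalgebra $\fh\simeq\fh^*$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl vector $\rho$. Short roots have square length $2$, and $Q_+=\sum\ZZ_{\ge0}\alpha_i$. Fix $q\in\CC^*$, not a root of unity, together with a value of $\log q$, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. The nome satisfies $0<|p|<1$, and $\Theta(z)=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty$.

Let $U$ be $U_q(\hat\fg)$ at level zero, with the Drinfeld generators $x^\pm_{i,m}$, $h_{i,m}$, $k_i$, the series $\phi^\pm_i(u)$ and the coproduct of \cite{FR}. For a module $E$, let $E(z)$ be its pullback under $x^\pm_{i,m}\mapsto z^mx^\pm_{i,m}$. The category $\cO$ consists of the modules with integral weights, bounded above, and with finite-dimensional weight spaces $E[\nu]$. An $\ell$-weight is a joint generalized eigenvalue of the $\phi_i^\pm(u)$. We use the $\ell$-weights
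\[
(Y_{i,a})_j(u)=\Big(q_i\frac{1-q_i^{-1}au}{1-q_iau}\Big)^{\delta_{ij}},\qquad
(A_{i,a})_j(u)=q^{(\alpha_i,\alpha_j)}\frac{1-q^{-(\alpha_i,\alpha_j)}au}{1-q^{(\alpha_i,\alpha_j)}au}.
\]
We recall the following facts from \cite[\S3]{MY}. They are stated there for transcendental $q$, and hold with the same proofs when $q$ is not a root of unity. The simple objects $L(\psi)$ of $\cO$ are labelled by their highest $\ell$-weights. These are the tuples of rational functions with $\psi_i(0)=\psi_i(\infty)^{-1}=q^{(\wt\psi,\alpha_i)}$. Every $\ell$-weight of $L(\psi)$ is $\psi$ times a monomial in the $A_{i,a}^{-1}$, and $\ell$-weights multiply in tensor products.

If $V$ is finite-dimensional, its $\ell$-weights $m$ are monomials in the $Y_{i,a}^{\pm1}$, and $\sum_m(\dim V_m)\,m$ is its $q$-character \cite{FR}. The fundamental modules are $V_i=L(Y_{i,1})$. We set
\[
\Sigma(\psi)=q^\ZZ\cdot\{b:\ b^{-1}\text{ is a zero or a pole of some }\psi_i\}.
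\]

On each weight space of $E(z)\otimes E'$, the universal $R$-matrix is a power series $\cR(z)$, and $\cR(0)$ is the $R$-matrix of $U_q(\fg)$. It factorizes as
\begin{equation}\label{eq:gauss}
\cR=\cR^+\cR^0\cR^-q^{-\Omega},
\end{equation}
see \cite{Da} and \cite[\S3.3]{FR}. Here $\Omega\in\fh\otimes\fh$ is the canonical element, $\cR^0$ involves only the $h_{i,m}$, and $\cR^\pm-1$ is a sum of terms of weights $\pm(\beta,-\beta)$ with $\beta\in Q_+\setminus0$. The terms with $\beta=\alpha_i$ are, up to invertible Cartan factors,
\begin{equation}\label{eq:first}
\sum_{m\ge0}z^m\,x^+_{i,m}\otimes x^-_{i,-m}\quad\text{in }\cR^+,\qquad
\sum_{m\ge1}z^m\,x^-_{i,m}\otimes x^+_{i,-m}\quad\text{in }\cR^-.
\end{equation}
Let $\langle\varphi,\psi\rangle(z)$ be the eigenvalue of $\cR^0(z)q^{-\Omega}$ on a pair of $\ell$-weights. It is multiplicative in each argument, and the formula for $\cR^0$ in \cite[\S3.3]{FR} gives
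\begin{equation}\label{eq:pair}
\langle A_{i,a},\psi\rangle(z)=\psi_i\big(1/(az)\big),\qquad
\langle\varphi,A_{i,a}\rangle(z)=\varphi_i(z/a)^{-1}.
\end{equation}

For $\lambda\in\fh$ put $w^\gamma=q^{2(\lambda-\rho,\gamma)}$ and $w=(w^{\alpha_1},\dots,w^{\alpha_r})$. Let $S=S(\lambda)$ act on vectors of weight $\nu$ by $q^{(\nu,\nu)}w^\nu$. The algebra $\Bq$ is the twist of $U$ by the element $F$ given by
\[
F(z,\lambda)^{-1}=\prod_{k\ge1}^{\longrightarrow}S_1^k\,q^\Omega\cR(p^kz)\,S_1^{-k}.
\]
By \cite[\S2.2]{JKOS}, $\cR(z,\lambda)=F_{21}(z^{-1},\lambda)\cR(z)F(z,\lambda)^{-1}$ satisfies
\begin{equation}\label{eq:DYBE}
\cR_{12}(\lambda+h^{(3)})\,\cR_{13}(\lambda)\,\cR_{23}(\lambda+h^{(1)})
=\cR_{23}(\lambda)\,\cR_{13}(\lambda+h^{(2)})\,\cR_{12}(\lambda),
\end{equation}
where spectral parameters are suppressed and $h^{(j)}$ is the weight in the $j$th factor. This is an identity of formal series in the $w^{\alpha_i}$ and $pw^{-\theta}$, with $\theta$ the highest root.

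\subsection{$R$-matrices in the category $\cO$}

\begin{lemma}\label{lem:simple}
If $\Sigma(\psi)\cap\Sigma(\psi')=\emptyset$, then $L(\psi)\otimes L(\psi')$ is simple.
\end{lemma}

\begin{proof}
On a weight space, the operators $x^\pm_{i,m}$ span a finite-dimensional space, on which commutation with $h_{i,\pm1}$ shifts $m$ by $\pm1$. So $x^\pm_{i,m}$ is a finite sum of terms $b^m\times(\text{polynomial in }m)$. We call the numbers $b$ its frequencies.

On $L(\psi)$, all frequencies and all inverses of poles of $\phi_i(u)^{\pm1}$ lie in $\Sigma(\psi)$. This follows by descending induction on the weight. Indeed, by the relation for $[x^+,x^-]$, a component of $x^-_{i,m}$ with any other frequency would produce singular vectors, so it vanishes. The commutation relations with $x^-$ then give the assertion for $x^+$ and $\phi$ on the next weight spaces.

Hence Drinfeld's coproduct (see \cite{He}), given on $x^\pm_i(\zeta)=\sum x^\pm_{i,m}\zeta^{-m}$ by
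\[
x_i^+(\zeta)\mapsto x_i^+(\zeta)\otimes1+\phi_i(\zeta^{-1})\otimes x_i^+(\zeta),\qquad
x_i^-(\zeta)\mapsto 1\otimes x_i^-(\zeta)+x_i^-(\zeta)\otimes\phi_i(\zeta^{-1}),
\]
and by $\phi_i\mapsto\phi_i\otimes\phi_i$, defines a module structure on $L(\psi)\otimes L(\psi')$. In each formula the two summands have disjoint frequencies, so a submodule is stable under both. Since $\phi_i$ is invertible at these frequencies, the module is simple. Thus $L(\psi\psi')$ has the same character as the ordinary tensor product, of which it is a subquotient.
\end{proof}

A \emph{site} is a subquotient $E$ of a given product $L(\psi^1)\otimes\dots\otimes L(\psi^s)$. We put $\psi^\circ_E=\prod\psi^j$ and $\Sigma(E)=\bigcup\Sigma(\psi^j)$, and subquotients of a site inherit these data. The modules denoted $V$, $V_i$ or $W$ are simple and are regarded as sites with $s=1$. For two sites define
\[
\bR(z)=\bR_{E,E'}(z)=\cR(z)\big/\langle\psi^\circ_E,\psi^\circ_{E'}\rangle(z).
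\]

\begin{lemma}\label{lem:rat}
On each weight space $\bR(z)$ is rational, and it is regular at every $z\in\CC^*$ with $z\Sigma(E)\cap\Sigma(E')=\emptyset$. Moreover $\bR_{12}(z)\bR_{21}(z^{-1})=1$.
\end{lemma}

\begin{proof}
By quasi-triangularity we may assume that $s=1$ for both sites. Then $\bR$ fixes the product of the highest vectors. For the stated $z$, the module $E'\otimes E(z)$ has no other singular vectors, by Lemma \ref{lem:simple}. So the intertwining relations with the $x^+_{i,m}$ determine $\bR$ on each weight space from the higher ones. They form a linear system over $\CC[z^{\pm1}]$ which has full rank at these $z$, whence rationality and regularity. Unitarity follows from simplicity.
\end{proof}

Put $D=q^{\Omega-(\wt\psi^\circ_E,\wt\psi^\circ_{E'})}$. After removing a scalar factor independent of $\lambda$, the dynamical $R$-matrix becomes $R(z,\lambda)=J'(z)\bR(z)J(z)$, where
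\begin{equation}\label{eq:J}
J(z)=\prod_{k\ge1}^{\longrightarrow}S_1^kD\bR(p^kz)S_1^{-k},\qquad
J'(z)=\prod_{k\ge1}^{\longleftarrow}S_2^k\bR(p^{-k}z)D^{-1}S_2^{-k}.
\end{equation}
It preserves the total weight and is compatible with passing to subquotients. It equals $1$ if one of the sites is the trivial module with $\psi^\circ=1$.

\begin{lemma}\label{lem:mero}
On each weight space, $R(z,\lambda)$ is meromorphic in $z\in\CC^*$, $w\in(\CC^*)^r$ and $|p|<1$. Its poles lie on the hypersurfaces $w^\gamma\in p^\ZZ q^\ZZ$ with $\gamma\ne0$, and at the $p^\ZZ$-translates of the poles of $\bR(z)$. At $p=0$ it tends to $\bR(z)$ as $w\to0$. It satisfies \eqref{eq:DYBE} and $R_{12}(z,\lambda)R_{21}(z^{-1},\lambda)=1$. If $\psi^\circ_{E'}=1$, then
\begin{equation}\label{eq:qp}
R(pz,\lambda)=S_2(\lambda)\,R(z,\lambda)\,S_2(\lambda+h^{(1)})^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The matrices $D\bR(0)$ and $\bR(\infty)D^{-1}$ are unipotent. The first raises and the second lowers the weight of the first factor. So the products \eqref{eq:J} converge when the $w^{\alpha_i}$ and $pw^{-\theta}$ are small. They satisfy
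\[
J(z)=S_1D\bR(pz)J(pz)S_1^{-1},\qquad J'(pz)=S_2J'(z)\bR(z)D^{-1}S_2^{-1}.
\]
The first equation determines the Taylor coefficients of $J$ at $z=0$ recursively, the constant term being unipotent. At order $n$ one inverts a triangular operator with eigenvalues $1-p^nw^\gamma q^m$, where $m=0$ if $\gamma=0$. This operator tends to $1$ as $n\to\infty$, so the series converges near $z=0$, and the equation continues it to all $z$. The same applies to $J'$ at $z=\infty$. This gives the poles and the limit, and the two identities persist by analytic continuation. Finally, \eqref{eq:qp} follows from the two displayed equations, since $D^2S_1S_2$ is a scalar on each weight space.
\end{proof}

\subsection{Transfer matrices}

A \emph{chain} is a sequence of sites $\bE=(E_1,\dots,E_N)$. It is \emph{regular} if the sets $p^\ZZ\Sigma(E_j)$ are pairwise disjoint. Let $\cD(\bE)$ be the space of meromorphic functions $\fh\to(E_1\otimes\dots\otimes E_N)[0]$, and put $\lambda_j=\lambda+h^{(1)}+\dots+h^{(j-1)}$. For a simple finite-dimensional module $V$, placed in position $0$, define
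\[
(T_V(z)\Psi)(\lambda)=\sum_\nu\tr_{V[\nu]}\big(R_{0N}(z,\lambda_N)\cdots R_{01}(z,\lambda_1)\big)\,\Psi(\lambda+\nu).
\]
These operators commute for all $V$ and $z$ \cite{Fe}. Indeed, by \eqref{eq:DYBE}, on total weight zero the two products of monodromy matrices are conjugate by $R_{00'}(\lambda)$.

For a regular chain, let $s_j$ be $R_{j,j+1}(1,\lambda_j)$ followed by the exchange of the sites $j$ and $j+1$. Let $\varpi$ be $\Psi(\lambda)\mapsto\Psi(\lambda+h^{(N)})$ followed by moving the last site to the front. The operator
\[
K_j=s_{j-1}\cdots s_1\,\varpi\,s_{N-1}\cdots s_j
\]
on $\cD(\bE)$ carries the site $E_j$ once around the chain. It is Felder's $q$-KZB operator \cite{Fe} with step zero.

\begin{lemma}\label{lem:K}
The $K_j$ commute with each other and with all $T_V(z)$. All these operators are compatible with replacing a site by a submodule or a quotient. If $E_j$ is trivial with $\psi^\circ=1$, then $K_j=1$ and the site can be omitted.
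\end{lemma}

\begin{proof}
Unitarity and \eqref{eq:DYBE} give $s_j^2=1$, the braid relations, and $s_jT_V=T_Vs_j$. Since the total weight is zero, we have $\varpi s_j=s_{j+1}\varpi$ for $j\le N-2$ and $\varpi^2s_{N-1}=s_1\varpi^2$, and cyclicity of the trace gives $\varpi T_V=T_V\varpi$. So $s_j$ and $\varpi$ obey the relations of the extended affine symmetric group, in which the $K_j$ are the translations. The remaining statements follow from the corresponding properties of $R$.
\end{proof}

\section{Bethe ansatz in $\Bq$}

\subsection{Main results}

Let $W=L(\psi)$ be any simple module in $\cO$, for instance a finite-dimensional one. We assume that
\[
\wt\psi=\alpha_{i_1}+\dots+\alpha_{i_n},
\]
since otherwise $W[0]=0$. For a rational function $f(u)=c\prod_j(1-b_j'u)/(1-b_ju)$ we write
\[
f^\el(u)=f(u)\prod_{k\ge1}\frac{f(p^ku)f(p^{-k}u)}{f(0)f(\infty)}=c\prod_j\frac{\Theta(b'_ju)}{\Theta(b_ju)}.
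\]
A \emph{twist} is a character $Z$ of the weight lattice, written $Z^\nu=e^{(\xi,\nu)}$. Given $Z$ and $t=(t_1,\dots,t_n)\in(\CC^*)^n$, set
\[
y_i(z)=Z^{\omega_i}\prod_{k:\,i_k=i}q_i\,\frac{\Theta(q_i^{-1}z/t_k)}{\Theta(q_iz/t_k)}.
\]
Write each $\ell$-weight of $V=L(m_+)$ as $m=\prod Y_{i,a}^{d_{i,a}}=m_+\prod A_{i,a}^{-e_{i,a}}$, and define
\begin{equation}\label{eq:Lambda}
\Lambda^{t,Z}_V(z)=\sum_m\dim V_m\,\prod_{i,a}y_i(az)^{d_{i,a}}\;\psi_i^\el\big(1/(az)\big)^{-e_{i,a}}.
\end{equation}
With $B_{kl}=(\alpha_{i_k},\alpha_{i_l})$, the \emph{Bethe equations} are
\begin{equation}\label{eq:BAE}
\kappa_k:=\frac{Z^{-\alpha_{i_k}}}{\psi^\el_{i_k}(1/t_k)}\prod_{l\ne k}q^{-B_{kl}}\frac{\Theta(q^{B_{kl}}t_k/t_l)}{\Theta(q^{-B_{kl}}t_k/t_l)}=1,\qquad k=1,\dots,n.
\end{equation}
Two points of $\CC^*$ are \emph{equivalent} if their ratio lies in $p^\ZZ q^\ZZ$. We call $t$ \emph{admissible} if the $t_k$ are equivalent neither to each other nor to points of $\Sigma(\psi)$. Both \eqref{eq:Lambda} and \eqref{eq:BAE} are invariant under
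\begin{equation}\label{eq:shift}
t_k\mapsto pt_k,\qquad Z^\nu\mapsto q^{2(\nu,\alpha_{i_k})}Z^\nu,
\end{equation}
so one can always arrange that $|p|\le|t_k|\le1$.

In Lemma \ref{lem:ext} we construct sites $X_i$ with a trivial submodule $\CC v_0$ and a vector $v_1$ of weight $-\alpha_i$. For admissible $t$ the chain $(X_{i_1}(t_1),\dots,X_{i_n}(t_n),W)$ is regular. Its space of functions contains $\cD(W)$ as the subspace $v_0^{\otimes n}\otimes\cD(W)$. With $v_W$ the highest vector of $W$, we define the \emph{Bethe function}
\begin{equation}\label{eq:Psi}
\Psi^{t,Z}=(K_1-1)\cdots(K_n-1)\,\Phi,\qquad \Phi(\lambda)=e^{(\xi,\lambda)}\,v_1\otimes\dots\otimes v_1\otimes v_W.
\end{equation}

\begin{thm}\label{thm:A}
Let $(t,Z)$ be an admissible solution of \eqref{eq:BAE}. Then $\Psi^{t,Z}$ belongs to $\cD(W)$, and for every simple finite-dimensional $V$,
\[
T_V(z)\,\Psi^{t,Z}=\Lambda^{t,Z}_V(z)\,\Psi^{t,Z}.
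\]
\end{thm}

\begin{thm}\label{thm:B}
There is a constant $C=C(q,p,W)$ such that $\Psi^{t,Z}\ne0$ for every admissible solution of \eqref{eq:BAE} with $|p|\le|t_k|\le1$ for all $k$ and $|Z^{\alpha_i}|\ge C$ for all $i$.
\end{thm}

\begin{thm}\label{thm:C}
For all $p$ outside a discrete subset of the unit disc, depending on $q$ and $W$, the following holds. Let $\Psi\in\cD(W)$ be nonzero and satisfy $T_{V_i}(z)\Psi=\Lambda_i(z)\Psi$ for all $i$ and $z$.
\begin{enumerate}
\item[(a)] There are $t\in(\CC^*)^n$ and a twist $Z$ such that $\Lambda_i=\Lambda_{V_i}^{t,Z}$ for all $i$.
\item[(b)] Every such pair $(t,Z)$ with $t$ admissible satisfies \eqref{eq:BAE}.
\end{enumerate}
\end{thm}

The proofs occupy the next three subsections. Together the theorems give the following criterion.

\begin{cor}
Let $p$ be as in Theorem \ref{thm:C}, let $t$ be admissible, and let $(t,Z)$ satisfy the inequalities of Theorem \ref{thm:B}. Then the functions $\Lambda_V^{t,Z}$ form a joint eigenvalue on $\cD(W)$ if and only if the Bethe equations hold.
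\end{cor}

\begin{rmk}
A tensor product of simple modules at generic spectral parameters is simple, and the twist $F$ conjugates its transfer matrices into those of the corresponding chain. So the theorems cover the usual inhomogeneous face models. Also, $\Psi^{t,Z}$ is meromorphic in $(t,\xi)$. It is therefore nonzero at the generic point of any irreducible family of solutions which contains a solution as in Theorem \ref{thm:B}.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:A}}

We need two lemmas. The first provides the auxiliary sites, and the second computes the vacuum eigenvalue.

\begin{lemma}\label{lem:ext}
Let $M_i=L(A_{i,1}^{-1})$. There are sites $X_i$ and $N_i$, with $\psi^\circ=1$ and $\Sigma=q^\ZZ$, and exact sequences
\[
0\to\CC\to X_i\to M_i\to0,\qquad 0\to M_i\to N_i\to\CC\to0.
\]
Their weight spaces of weights $0$ and $-\alpha_i$ are spanned by vectors $v_0$ and $v_1$ such that, for all $m$, we have $x^+_{i,m}v_1=v_0$ in $X_i$ and $x^-_{i,m}v_0=v_1$ in $N_i$.
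\end{lemma}

\begin{proof}
Let $v_0$ be the product of the highest vectors in $L(Y_{i,a})\otimes L(Y_{i,a}^{-1})$. All other weights are $\le-\alpha_i$. The space of weight $-\alpha_i$ is the sum of two lines, with the distinct $\ell$-weights $A^{-1}_{i,aq_i}$ and $A^{-1}_{i,a/q_i}$. The vectors $x^-_{i,m}v_0$ span a sum of some of these lines, and they are singular because $v_0$ has $\ell$-weight $1$. By the coproduct formula, $x^-_{i,0}v_0\ne0$, and $x^+_{i,0}$ does not kill the whole weight space. So these vectors span exactly one of the lines, say $\CC v'$, and the other line $\CC v''$ satisfies $x^+_{i,0}v''\neq0$.

Divide $Uv_0$ and $Uv''/Uv'$ by their largest submodules having no vectors of weight $0$ or $-\alpha_i$. For a suitable choice of $a=q_i^{\pm1}$ in each case, the quotients are $N_i$ and $X_i$. Commuting with $h_{i,\pm1}$ shows that $x^-_{i,m}v_0$ and $x^+_{i,m}v_1$ do not depend on $m$.
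\end{proof}

From now on $M_i$ is regarded as a site with $\psi^\circ=1$. Its highest vector is $v_1$.

\begin{lemma}\label{lem:vac}
The zero weight space of the chain $(M_{i_1}(t_1),\dots,M_{i_n}(t_n),W)$ is a line. On this chain $T_V(z)$ is a difference operator with constant coefficients, and $T_V(z)\Phi=\Lambda_V^{t,Z}(z)\Phi$ for every $Z$. If $t$ is admissible, then also $K_k\Phi=\kappa_k\Phi$.
\end{lemma}

\begin{proof}
The highest weights of the sites add up to zero, which gives the first claim. On a product of two highest vectors $\bR$ is a scalar $f$, and $R=f^\el$ by \eqref{eq:J}. With \eqref{eq:pair} this gives the formula for $K_k$.

For a site $E$ with highest vector $v$, define operators on $V$ by
\[
b_E(\lambda)=\langle v|R_{V,E}(z,\lambda)|v\rangle,\qquad f_E(z)=\langle v|\bR_{V,E}(z)|v\rangle.
\]
Only the factor $\cR^0q^{-\Omega}$ of \eqref{eq:gauss} contributes to $f_E$. So the operators $f_E(z)$ all commute, and their eigenvalues on $V_m$ are given by \eqref{eq:pair}.

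We claim that, for fixed $p$ and generic $z$, $b_E$ is holomorphic at $w=0$ with value $f_E^\el(z)$. Decompose a weight space of $V\otimes E$ as
\[
\bigoplus_{\gamma\in Q_+}V[\nu+\gamma]\otimes E[\wt v-\gamma],
\]
and let $\pi$ be the projection on the summand $\gamma=0$. Let $\sigma_1$ and $\sigma_2$ be $S_1$ and $S_2^{-1}$, rescaled so as to equal $1$ on this summand. On the summand $\gamma$ both act by $w^\gamma$ times a power of $q$. So they are polynomial in $w$, and equal $\pi$ at $w=0$. By \eqref{eq:J},
\begin{align*}
J\pi&=\lim_{L\to\infty}\ \sigma_1D\bR(pz)\,\sigma_1D\bR(p^2z)\cdots\sigma_1D\bR(p^Lz)\,\pi,\\
\pi J'&=\lim_{L\to\infty}\ \pi\,\bR(p^{-L}z)D^{-1}\sigma_2\cdots\bR(p^{-1}z)D^{-1}\sigma_2 .
\end{align*}
The factors tend geometrically to $\sigma_1D\bR(0)$ and $\bR(\infty)D^{-1}\sigma_2$. For small $w$ these two matrices are block triangular, with one diagonal block equal to $1$ and the others small. Their powers therefore converge. Hence both limits exist uniformly near $w=0$, for every $|p|<1$, and the two formulas remain valid there by analytic continuation. Setting $w=0$ proves the claim.

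The coefficient of the shift by $\nu$ in $T_V(z)$ is $\tau_\nu(\lambda)=\tr_{V[\nu]}b(\lambda)$, where $b(\lambda)$ is the ordered product of the $b_{E_j}(\lambda_j)$ over the sites of the chain. Take the matrix element of \eqref{eq:DYBE} on $V\otimes E\otimes V_i(a)$, for generic $a$, between the highest vectors of the last two factors. With $b'=b_{V_i(a)}$ it reads
\[
b_E(\lambda+\omega_i)\,b'(\lambda)=b'(\lambda+\wt v)\,b_E(\lambda).
\]
Since the highest weights add up to zero, we get $b(\lambda+\omega_i)b'(\lambda)=b'(\lambda)b(\lambda)$. By the claim, $b'$ is invertible near $w=0$. So $\tau_\nu$ is holomorphic at $w=0$ and invariant under each substitution $w^{\alpha_i}\mapsto q_i^2w^{\alpha_i}$. As $q$ is not a root of unity, $\tau_\nu$ is constant. Its value is $\tr_{V[\nu]}\prod_jf^\el_{E_j}(z)$, and \eqref{eq:pair} identifies $\sum_\nu\tau_\nu Z^\nu$ with \eqref{eq:Lambda}.
\end{proof}

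\subsubsection*{Final step}

In the space $\cD(X_{i_1}(t_1),\dots,X_{i_n}(t_n),W)$, let $\mathcal F_k$ be the subspace where the $k$th site is in the state $v_0$. By Lemma \ref{lem:K}, $\mathcal F_k$ is stable under all our operators and is killed by $K_k-1$. Moreover $\bigcap_k\mathcal F_k=\cD(W)$, and the quotient by $\sum_k\mathcal F_k$ is the space of Lemma \ref{lem:vac}.

That lemma gives $(T_V(z)-\Lambda_V^{t,Z}(z))\Phi\in\sum_l\mathcal F_l$. The product $\prod_l(K_l-1)$ kills this sum and commutes with $T_V(z)$. This proves the eigenvalue equation.

If $\kappa_k=1$, the same lemma gives $(K_k-1)\Phi\in\sum_l\mathcal F_l$. The product $\prod_{l\ne k}(K_l-1)$ kills $\mathcal F_l$ for $l\ne k$ and preserves $\mathcal F_k$. Thus the $k$th Bethe equation implies $\Psi^{t,Z}\in\mathcal F_k$, and all of them together imply $\Psi^{t,Z}\in\cD(W)$.\qed

\subsection{Proof of Theorem \ref{thm:B}}

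Let $(t,Z)$ be an admissible solution. Write $X^k=X_{i_k}(t_k)$, $M^k=M_{i_k}(t_k)$ and $N^k=N_{i_k}(a_k)$, with generic parameters $a_k$. We now label the operators $K$ by their sites.

For $0\le m\le n$, insert $N^k$ immediately to the left of $X^k$ for each $k\le m$. Extend $\Phi$ by the vector $v_0$ at the new sites, and put $\Psi^{(m)}=\prod_{k=1}^n(K_{X^k}-1)\Phi$. Thus $\Psi^{(0)}=\Psi^{t,Z}$, and the projection $N^m\to\CC$ sends $\Psi^{(m)}$ to $\Psi^{(m-1)}$.

After all $X^k$ are replaced by $M^k$, the zero weight space is again a line. There $\Phi$ is fixed by all $K_{X^k}$ and $K_{N^k}$, since $v_0$ has $\ell$-weight $1$. The final step above therefore shows that in $\Psi^{(m)}$ every site $X^k$ is in the state $v_0$, and that
\begin{equation}\label{eq:fixed}
K_{N^m}\Psi^{(m)}=\Psi^{(m)}.
\end{equation}
The theorem follows from the next two lemmas.

\begin{lemma}
$\Psi^{(n)}\ne0$.
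\end{lemma}

\begin{proof}
Consider first the weight $-\alpha_i$ in $X_i(z)\otimes N_i$. There $R(z,\lambda)$ fixes $v_0\otimes v_1$ and sends $v_1\otimes v_0$ to $v_1\otimes v_0+\gamma(z,\lambda)\,v_0\otimes v_1$. The matrices $\bR$, $J$, $J'$ have the same unipotent form. By \eqref{eq:first}, the off-diagonal entry of $\bR$ is a nonzero multiple of $(1-z)^{-1}$. So $J$ and $J'$ are regular at $z=1$, and $\gamma$ has a pole there.

In the chain of $\Psi^{(n)}$, replace the pair $(N^k,X^k)$ by the single site $M^k$ for each $k\le m$. On the resulting chain put $\Psi_m=\prod_{k>m}(K_{X^k}-1)\Phi$. The $m$th Bethe equation gives $K_{M^m}\Psi_m=\Psi_m$, again by the final step. Let $c_m(\lambda)$ be the component of $\Psi_m$ in which each $M^k$ carries $v_1$, each remaining pair $(N^k,X^k)$ carries $v_1\otimes v_0$, and $W$ carries $v_W$. We have $c_n=e^{(\xi,\lambda)}$ and $\Psi_0=\Psi^{(n)}$. So it suffices to show that $c_m\ne0$ implies $c_{m-1}\ne0$.

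Write $\Psi_{m-1}=(K_{X^m}-1)\Xi$ with $\Xi=\prod_{k>m}(K_{X^k}-1)\Phi$. By admissibility, $\Xi$ is regular at $a_m=t_m$. Write also $K_{X^m}=sK'$, where the last step $s$ moves $X^m$ past $N^m$, and $K'$ does not depend on $a_m$. The projections $X^m\to M^m$ and $N^m\to\CC$ send $K'\Xi$ to $K_{M^m}\Psi_m=\Psi_m$. Hence
\[
c_{m-1}(\lambda)=\gamma\Big(t_m/a_m,\ \lambda-\sum_{k<m}\alpha_{i_k}\Big)\,c_m(\lambda)+(\text{terms regular at }a_m=t_m).
\]
Since $c_m$ is nonzero and independent of $a_m$, the function $c_{m-1}$ has a pole, so it is nonzero.
\end{proof}

\begin{lemma}
There is a constant $C$ such that, under the inequalities of Theorem \ref{thm:B}, $\Psi^{(m-1)}=0$ implies $\Psi^{(m)}=0$.
\end{lemma}

\begin{proof}
Let $g(a,\lambda;t,Z)$ be the part of $e^{-(\xi,\lambda)}\Psi^{(m)}$ in which every $X^k$ carries $v_0$ and $N^m$ has nonzero weight. This is defined whether or not $(t,Z)$ solves the Bethe equations. It is a Laurent polynomial in $Z$ with meromorphic coefficients. At a solution with $\Psi^{(m-1)}=0$ we have $\Psi^{(m)}=e^{(\xi,\lambda)}g$, and \eqref{eq:fixed} becomes
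\begin{equation}\label{eq:contr}
g(a,\lambda)=\sum_{\beta\in Q_+\setminus0}Z^{-\beta}H_\beta(a,\lambda)\,g(a,\lambda-\beta).
\end{equation}
The sum is finite. The matrices $H_\beta$ do not depend on $t$ or $Z$, because the sites $X^k$ can be omitted.

By compactness it suffices to find $C$ for $t$ near a given point $t^0$. Choose a neighbourhood $\mathcal U$ of $t^0$, and an open set of values of $a$, such that the poles of $g$ in the ratios $t_k/a_l$ are avoided. Clear the other poles in $t$ by a holomorphic factor which is nonzero at admissible $t$. A \emph{sample} $\sigma$ consists of a generic $a$ in the chosen set, a $\lambda$ off the hypersurfaces of Lemma \ref{lem:mero}, and a component of $g$. For each sample, the coefficients of the Laurent polynomial $g_\sigma(t,Z)$ form a holomorphic map $\mathcal U\to\CC^d$, with $d$ fixed.

Increasing sequences of coherent subsheaves of a coherent analytic sheaf are stationary on compact sets \cite[Ch.~5]{GRe}. So, after shrinking $\mathcal U$, finitely many samples $\sigma_1,\dots,\sigma_L$ generate the same subsheaf as all samples. This means that, locally on $\mathcal U$, every $g_\sigma$ has the form $\sum_jc_{\sigma j}(t)g_{\sigma_j}$, with $c_{\sigma j}$ holomorphic and independent of $Z$.

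Put $\|g\|=\max_j|g_{\sigma_j}(t,Z)|$, and evaluate \eqref{eq:contr} at $\sigma_1,\dots,\sigma_L$. Only finitely many shifted samples occur on the right. Hence, for $t$ near $t^0$,
\[
\|g\|\le C'\max_\beta|Z^{-\beta}|\;\|g\|
\]
with $C'$ independent of $t$ and $Z$. If $C>\max(1,C')$, this forces $\|g\|=0$. Then all $g_\sigma$ vanish at $(t,Z)$, so $\Psi^{(m)}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

We consider polynomials $G$ in commuting symbols $\mathsf T_i(z)$, where $z$ runs over a finite subset of $\CC^*\setminus p^\ZZ\Sigma(\psi)$, called the points of $G$. Such a polynomial acts on a chain through $\mathsf T_i(z)\mapsto T_{V_i}(z)$. We call $G$ a \emph{relation} if it vanishes identically in $(t,Z)$ under $\mathsf T_i(z)\mapsto\Lambda^{t,Z}_{V_i}(z)$. Two polynomials are \emph{disjoint} if no point of one is equivalent to a point of the other.

We first show that relations characterize the functions \eqref{eq:Lambda}. We then show that a product of sufficiently many disjoint relations vanishes on $\cD(W)$.

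\begin{lemma}\label{lem:sep}
Let $\Lambda_1,\dots,\Lambda_r$ be meromorphic on $\CC^*$ and not of the form $(\Lambda_{V_i}^{t,Z})_i$. Then there is a relation $G$ with $G(\Lambda)\ne0$, whose points avoid any given countable set.
\end{lemma}

\begin{proof}
Choose a convergent sequence of pairwise inequivalent points $z_j$ in $\CC^*$, avoiding the given set, $p^\ZZ\Sigma(\psi)$ and the poles of the $\Lambda_i$. The pairs $(t,Z)$ modulo \eqref{eq:shift} form a principal $(\CC^*)^r$-bundle over the projective variety $(\CC^*/p^\ZZ)^n$. This is an algebraic variety, on which the $\Lambda_{V_i}^{t,Z}(z_j)$ are rational functions. The image of finitely many of them is constructible, so its Zariski closure equals its ordinary closure. Hence, if no $G$ exists, there is a sequence $(t^L,Z^L)$ with
\[
\Lambda_{V_i}^{t^L,Z^L}(z_j)\longrightarrow\Lambda_i(z_j)\quad\text{for all }i,j.
\]
By \eqref{eq:shift} we may assume that $t^L$ converges to some $t$. Discard the at most $n$ points $z_j$ which are equivalent to some $t_k$. At the other points, the term of \eqref{eq:Lambda} indexed by $m$ is $(Z^L)^{\wt m}$ times a quantity with a finite nonzero limit.

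Suppose that $\operatorname{Re}\xi^L$ is unbounded. Passing to a subsequence, we find a Weyl group element $\tau$ and an index $i$ such that $\tau^{-1}\operatorname{Re}\xi^L$ is dominant and $(\operatorname{Re}\xi^L,\tau\alpha_i)\to\infty$. The weight $\tau\omega_i$ of $V_i$ has multiplicity one, and all other weights lie in $\tau(\omega_i-\alpha_i-Q_+)$. So the term of weight $\tau\omega_i$ dominates the others and tends to infinity, a contradiction.

We may thus assume that $Z^L\to Z$. Then $\Lambda_i$ and $\Lambda^{t,Z}_{V_i}$ agree on a convergent sequence, hence everywhere. This contradicts the hypothesis.
\end{proof}

A chain of \emph{level} $m$ is a chain $\bE=(M_{j_1}(a_1),\dots,M_{j_m}(a_m),W)$ with generic $a_k$ and with $\alpha_{j_1}+\dots+\alpha_{j_m}\le\wt\psi$. For a vector $v$ of weight zero in such a chain, move the first site of $(N_i(a),\bE)$ to the end by applying $s_{m+1}\cdots s_1$ to $v_0\otimes v$. Let $\varepsilon_i(a,\lambda)v$ be the part of the result in which this site has nonzero weight.

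\begin{lemma}\label{lem:inj}
For $p$ outside a discrete subset of the unit disc, the following holds for all chains of level $m<n$. For generic $\lambda$, the maps $\varepsilon_i(a,\lambda)$, taken for all $i$ and finitely many generic $a$, have no common kernel.
\end{lemma}

\begin{proof}
The statement says that some minor is not identically zero in $\lambda$ and the spectral parameters. This minor is meromorphic in all variables including $p$, and there are finitely many sequences $(j_k)$. So it suffices to treat the limit $p=0$, $w\to0$.

In this limit the monodromy is $\cR$ acting on $N_i(a)\otimes E$, where $E$ is the ordinary tensor product of the sites of $\bE$. The invertible operator $\cR^+\cR^0$ preserves both $v_0\otimes E$ and $M_i(a)\otimes E$. So, if $\varepsilon_i(a)v=0$ for all $a$, then $\cR^-(v_0\otimes v)\in v_0\otimes E$. By \eqref{eq:first}, $x^+_{i,l}v=0$ for all $l<0$, and hence for all $l$, by the first paragraph of the proof of Lemma \ref{lem:simple}. But $E$ is simple by that lemma, and its highest weight is not zero. Thus a vector killed by all $\varepsilon_i(a)$ vanishes.
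\end{proof}

\begin{lemma}\label{lem:desc}
Let $p$ be as in Lemma \ref{lem:inj}, and let $m<n$. If two disjoint polynomials $G_1$, $G_2$ act as zero on all chains of level $m+1$, then $G_1G_2$ acts as zero on all chains of level $m$.
\end{lemma}

\begin{proof}
Let $\bE$ have level $m$, let $\Psi\in\cD(\bE)$, and fix $i$. In $\cD(N_i(a),\bE)$, both $G_1$ and $G_2$ kill the subspace $\cD(M_i(a),\bE)$, which is either zero or of level $m+1$. The quotient by this subspace is $\cD(\bE)$. Therefore
\[
c(a):=G_1G_2(v_0\otimes\Psi)=G_1(v_0\otimes G_2\Psi)=G_2(v_0\otimes G_1\Psi).
\]
Fix a generic $\lambda$. The second expression has poles in $a$ only at points equivalent to those of $G_1$, and the third only at points equivalent to those of $G_2$. So $c(a)$ is holomorphic on $\CC^*$.

By \eqref{eq:qp}, replacing $a$ by $a/p$ conjugates all transfer matrices by $S(\lambda)$ acting on the first site. Hence the part $c_\beta$ of $c$ in which this site has weight $-\beta$ satisfies
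\[
c_\beta(a/p)=q^{(\beta,\beta)}w^{-\beta}c_\beta(a).
\]
Comparing Laurent coefficients gives $c_\beta=0$ for $\beta\ne0$. Thus $c(a)=v_0\otimes\Psi'$ with $\Psi'=G_1G_2\Psi$.

Finally, $(K_1-1)(v_0\otimes\Psi)$ lies in $\cD(M_i(a),\bE)$, and $K_1$ commutes with $G_1G_2$. So $K_1$ fixes $v_0\otimes\Psi'$, which implies $\varepsilon_i(a,\lambda)\Psi'(\lambda)=0$. This holds for all $i$ and generic $a$, so $\Psi'=0$ by Lemma \ref{lem:inj}.
\end{proof}

\subsubsection*{Final step}

(a) The $\Lambda_i$ are meromorphic, with poles only in $p^\ZZ\Sigma(\psi)$, by Lemma \ref{lem:mero}. Suppose that they are not of the stated form. Lemma \ref{lem:sep} then gives $2^n$ pairwise disjoint relations, none of which vanishes at $\Lambda$. By Lemma \ref{lem:vac}, every relation acts as zero on the chains of level $n$. Applying Lemma \ref{lem:desc} for $m=n-1,\dots,0$, we find that the product of the $2^n$ relations acts as zero on $\cD(W)$. But it multiplies $\Psi$ by a nonzero number, a contradiction.

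(b) We use two facts from \cite{FM}. First, $Y_{i,1}$ is the only $\ell$-weight of $V_i$ without negative powers. Second, for each $j$, every $\ell$-weight of $V_i$ arises from one without negative powers of the $Y_{j,b}$ by replacing some factors $Y_{j,b}$ by $Y_{j,b}A^{-1}_{j,bq_j}$.

The monomial $Y_{j,b}A^{-1}_{j,bq_j}$ involves only variables $Y_{l,bq^s}$ with $s>0$. By induction on the weight, every $\ell$-weight of $V_i$ other than $Y_{i,1}$ therefore involves only variables $Y_{l,q^s}$ with $s>0$. The second fact, with $j=i$, then shows that a negative power of $Y_{i,q_i^2}$ occurs only in $Y_{i,1}A_{i,q_i}^{-1}$.

Enlarge the discrete exceptional set so that the finitely many powers of $q$ labelling the variables in these $q$-characters are distinct modulo $p^\ZZ$. Let $t$ be admissible and $i=i_k$. Then only the two $\ell$-weights just named contribute a pole to $\Lambda_{V_i}^{t,Z}$ at $z=t_k/q_i$. Their sum is
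\[
y_i(z)\bigg(1+\frac{Z^{-\alpha_i}}{\psi_i^\el(1/(q_iz))}\prod_{l=1}^nq^{-B_{kl}}\frac{\Theta(q^{B_{kl}}q_iz/t_l)}{\Theta(q^{-B_{kl}}q_iz/t_l)}\bigg).
\]
At this point $y_i$ has a simple pole. The factor with $l=k$ equals $-1$, so the bracket equals $1-\kappa_k$. Since $\Lambda_i$ is regular there, $\kappa_k=1$.\qed

\section{Conclusion}

For every simple Lie algebra, the joint eigenvalues of the dynamical elliptic transfer matrices are $q$-characters evaluated on ratios of theta functions, with the restriction on $p$ stated in Theorem \ref{thm:C}. In the other direction, admissible solutions of the Bethe equations give eigenfunctions by the single formula \eqref{eq:Psi}. The two directions come from the two extensions between the trivial module and $L(A_{i,1}^{-1})$. The only explicit information needed about the $R$-matrix is its Cartan part and its terms of first order.

Several questions remain. We have not counted the solutions of the Bethe equations, and we do not claim that the roots in Theorem \ref{thm:C}(a) are always admissible. A full classification of the spectrum requires a replacement for \eqref{eq:BAE} at non-admissible roots, presumably an elliptic $QQ$-system. We also do not know whether the bound on the twist in Theorem \ref{thm:B}, or the exceptional values of $p$ in Theorem \ref{thm:C}, are needed.

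The restricted face models of \cite{BR} have $q$ equal to a root of unity and are not covered. Finally, everything here takes place at level zero. It would be interesting to interpret \eqref{eq:Psi} through modules of critical level on which the dynamical centers of \cite{AFR} act by the functions \eqref{eq:Lambda}, as was done for the Gaudin model in \cite{FFR}.

\end{document}
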